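\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Dr}{\mathcal D}
\newcommand{\dD}{\dot\Delta}

\begin{document}
\title{Norm Inflation for the Two-Dimensional Euler and Navier--Stokes Equations in Supercritical Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove norm inflation for the two-dimensional incompressible Navier--Stokes equations in every Besov space $\dot B^s_{p,q}(\R^2)$ and $B^s_{p,q}(\R^2)$ with $1\le p,q\le\infty$ and $-2<s-\frac2p<-1$. The upper bound is the critical line, and $s=0$ is allowed. In particular, the equations are strongly ill-posed in $H^s$ for $-1<s<0$ and in $L^p$ for $1<p<2$, so the classical $L^2$ theory is sharp on both scales. Inflation occurs near every datum of finite energy, under smooth compactly supported perturbations. We also obtain norm inflation for the Euler equations in the same spaces. The growth comes from a travelling vortex dipole which shears a long sequence of weak dipoles and exchanges a small amount of energy with each of them.
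\end{abstract}

\section{Introduction}

We study the incompressible flow equations in the plane,
\begin{align}\label{eq}
\begin{cases}
\partial_tu-\mu\Delta u+u\cdot\nabla u+\nabla P=0,\\
\operatorname{div}u=0,\\
u(0,x)=u_0(x),
\end{cases}
\end{align}
where $u\colon\R_+\times\R^2\to\R^2$ is the velocity and $P$ is the pressure. The choice $\mu=0$ gives the Euler equations and $\mu=1$ gives the Navier--Stokes equations. In both cases smooth compactly supported data generate global smooth solutions, and the $L^2$ norm does not increase \cite{MB}. We ask whether a norm below the scaling of $L^2$ can also be controlled by its initial value, at least for a short time. We discuss the two cases in turn.

\textbf{The inviscid case.}
Bourgain and Li \cite{BL} showed that the planar Euler equations are strongly ill-posed in the critical space $H^2$. C\'ordoba, Mart\'inez-Zoroa and O\.za\'nski \cite{CMO} obtained instantaneous loss of regularity in $H^s$ for $1<s<2$. In three dimensions, Luo \cite{Luo1} proved norm inflation in $H^s$ for $0<s<\frac52$ by letting a vortex ring mix the swirl component. For the planar Boussinesq system, norm inflation was proved by Li and Yu \cite{LY} at positive regularity, and by Chen and Xie \cite{CX1} at positive and negative regularity. In \cite{CX1} the growth takes place in the density, and the velocity stays small.

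A planar homogeneous fluid has neither a swirl nor a density. Our first theorem shows that its velocity inflates nevertheless.

\begin{theorem}[Norm inflation for the Euler equations]\label{thm-E}
Let $1\le p\le\infty$ and $s\in\R$ satisfy
\begin{align}\label{range}
-2<s-\frac2p<-1.
\end{align}
For every $\varepsilon>0$ there are a divergence-free $u_0\in C_c^\infty(\R^2)$ and a time $0<t^*<\varepsilon$ such that the solution of \eqref{eq} with $\mu=0$ satisfies
\[
\|u_0\|_{\dot B^s_{p,1}}<\varepsilon,\qquad \|u(t^*)\|_{\dot B^s_{p,\infty}}>\frac1\varepsilon .
\]
The same statement holds for the nonhomogeneous norms.
\end{theorem}

\textbf{The viscous case.}
The planar Navier--Stokes equations are globally well posed in the space $L^2_{\rm div}$ of divergence-free square integrable fields \cite{Leray,LP}. We write $S(t)$ for the solution map. The scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ preserves $L^2$ and the spaces $\dot B^{2/p-1}_{p,q}$. Well-posedness in critical classes is well understood; see Kato \cite{Kato}, Koch and Tataru \cite{KT}, Gallagher and Planchon \cite{GP}, and Gallagher and Gallay \cite{GG}. Below $L^2$, Nahmod, Pavlovi\'c and Staffilani \cite{NPS} constructed global solutions on the torus from randomized data in negative Sobolev spaces. Cheskidov and Hou \cite{CH} recently constructed weak solutions from data of negative regularity without randomization.

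Norm inflation for Navier--Stokes goes back to Bourgain and Pavlovi\'c \cite{BP}; see also \cite{Yoneda,Wang}. These results concern the spaces $\dot B^{-1}_{\infty,q}$. They use waves of frequency $n$ and amplitude at most of order $n$, and such waves are not small in $H^s$ when $s>-1$. For supercritical spaces close to the critical line, the closest results are three-dimensional. Luo \cite{Luo1,Luo2} proved norm inflation in $\dot B^s_{p,q}(\R^3)$ for $s\ne0$ and $-3<s-\frac3p<-1$, and Chen and Xie \cite{CX2} treated $L^p(\R^3)$, $2<p<3$. The first construction needs a swirl and the second needs the stretching of a vortex ring, so neither is available in the plane. To our knowledge, it has remained open whether the planar equations exhibit norm inflation in $H^s$ for $-1<s<0$, or in $L^p$ for $1<p<2$. Our main theorem answers both questions.

\begin{theorem}[Norm inflation for the Navier--Stokes equations]\label{thm-NS}
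Let $1\le p\le\infty$ and $s\in\R$ satisfy \eqref{range}, and let $u_*\in L^2_{\rm div}(\R^2)$. For every $\varepsilon>0$ there are a divergence-free $w\in C_c^\infty(\R^2)$ and a time $0<t^*<\varepsilon$ such that
\[
\|w\|_{\dot B^s_{p,1}}<\varepsilon,\qquad
\|S(t^*)(u_*+w)-S(t^*)u_*\|_{\dot B^s_{p,\infty}}>\frac1\varepsilon .
\]
The same statement holds for the nonhomogeneous norms.
\end{theorem}

Taking $u_*=0$ gives norm inflation from small smooth data. Both theorems apply to every space lying between $\dot B^s_{p,1}$ and $\dot B^s_{p,\infty}$, or between $B^s_{p,1}$ and $B^s_{p,\infty}$. This includes
\[
H^s\ \text{and}\ \dot H^s\quad(-1<s<0),\qquad L^p\quad(1<p<2),\qquad W^{s,p}\quad\big(1<p<2,\ 0<s<\tfrac2p-1\big).
\]

\begin{remark}
The upper bound in \eqref{range} is sharp for Navier--Stokes: on the critical line with $p<\infty$, small data give small solutions \cite{BCD,GP}. Among the spaces $H^s$ with $s>-1$, norm inflation therefore occurs exactly when $s<0$. Among the spaces $L^p$ with $1<p<\infty$, it occurs exactly when $p<2$.
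\end{remark}

\begin{remark}
The range \eqref{range} is the one obtained in \cite{CX1} for the density in the fully dissipative Boussinesq system, with $s=0$ and $p=1$ added. Since \eqref{eq} is that system with zero density, the velocity can inflate throughout this range as well.
\end{remark}

\begin{remark}
The lower bound in \eqref{range} ensures that a velocity decaying like $|x|^{-2}$, such as that of a vortex dipole, has finite $\dot B^s_{p,1}$ norm at low frequencies. We do not treat $s-\frac2p\le-2$. The proof takes several limits in succession and gives no rate of growth.
\end{remark}

\textbf{Idea of the proof.}
We start from the scheme of Chen and Xie \cite{CX1}, which builds on \cite{CMO,Luo2}. There a steady vortex shears a transported scalar. A datum with strong cancellations is unmixed by the shear, and it is found by running the mixing backward in time. Supercriticality then makes the dissipation an error term. We keep these three ingredients. The difficulty is that our only transported scalar is the vorticity. It behaves passively only when it is much weaker than the shearing flow, and then the shearing flow dominates the norm. We overcome this by using one shearing flow a very large number of times.

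The shearing flow is a point-vortex dipole of strength $1$, which is steady in its own frame. Its net effect on the fluid that it passes is the shear
\[
(x,y)\longmapsto(x+\Dr(y),y),
\]
known as Darwin's drift \cite{Darwin}. The function $\Dr$ is unbounded near $y=0$. Consider a second dipole of strength $\delta\ll1$, placed so that this shear pulls its two vortices apart, from a distance $\alpha$ to a distance $\beta\gg\alpha$. By conservation of energy, the strong dipole shrinks during the encounter by a factor close to $(\beta/\alpha)^{-\delta^2}$. We arrange $N\sim\delta^{-2}$ such encounters, far apart in space and time, so that its size falls from $1$ to some $D<1$.

Set
\begin{align}\label{sigma}
\sigma=\frac2p-1-s\in(0,1).
\end{align}
A dipole of strength $\gamma$ and size $d$ has norm comparable to $\gamma d^\sigma$, and the norms of distant dipoles add in $\ell^p$. Up to constants, the norms before and after the encounters are
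\[
1+\delta^{1-\frac2p}\alpha^\sigma\qquad\text{and}\qquad D^\sigma+\delta^{1-\frac2p}\beta^\sigma .
\]
If $p<2$, the weak dipoles dominate as $\delta\to0$, and the norm grows by the factor $(\beta/\alpha)^\sigma$. If $p\ge2$, we take $\beta$ and $D$ small and reverse time. The weak dipoles then form an almost invisible reservoir, whose energy widens the strong dipole by the factor $1/D$.

Collisions of two dipoles were studied by Eckhardt and Aref \cite{EA}, and the accumulation of small energy exchanges is analogous to Fermi acceleration. We join the encounters using the interaction variables of classical scattering theory; see, for example, \cite{Simon}. The theorem of Marchioro and Pulvirenti \cite{MP} turns the point vortices into a smooth Euler flow. Finally, we fix this flow and concentrate it until the viscosity is negligible, as is also done in \cite{CX2,FWW}.

Section \ref{sec2} contains the Besov estimates, the basic facts on dipole dynamics, and the choice of the sheared pair. Section \ref{sec3} constructs the point-vortex solution and proves Theorem \ref{thm-E}. Section \ref{sec4} proves Theorem \ref{thm-NS}. The drift is analyzed in Appendix \ref{app}.

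\section{Preliminaries}\label{sec2}

Throughout the paper, $p$ and $s$ satisfy \eqref{range}, $\sigma$ is given by \eqref{sigma}, and $\langle t\rangle=(1+|t|^2)^{1/2}$. We identify $\R^2$ with $\mathbb C$.

\subsection{Auxiliary Tools}

Let $\dD_j$, $j\in\mathbb Z$, be the homogeneous Littlewood--Paley blocks \cite{BCD}, and write
\[
[f]_j=2^{js}\|\dD_jf\|_{L^p},\qquad
\|f\|_{\dot B^s_{p,1}}=\sum_j[f]_j,\qquad
\|f\|_{\dot B^s_{p,\infty}}=\sup_j\,[f]_j .
\]
By duality, $[\,\cdot\,]_j$ is a supremum of continuous linear functionals on $L^2$. Hence it is lower semicontinuous on $L^2$. For $\lambda=2^n$ we have
\begin{align}\label{scale}
[\lambda f(\lambda\,\cdot)]_{j+n}=\lambda^{-\sigma}[f]_j .
\end{align}

Let $\K(x)=x^\perp/(2\pi|x|^2)$ be the Biot--Savart kernel. The function $\Phi=\dD_0\K$ is a nonzero Schwartz function, and
\begin{align}\label{block}
\dD_j(\K*\omega)=2^j\Phi(2^j\cdot)*\omega .
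\end{align}
A \emph{vortex} of strength $\Gamma$ at $z$ is the vorticity $2\pi\Gamma$ times the Dirac mass at $z$. A \emph{dipole} of strength $\gamma$, center $c$ and separation $e\ne0$ consists of vortices of strengths $\pm\gamma$ at $c\pm e/2$. We call $|e|$ its \emph{size}.

\begin{lemma}[Besov estimates]\label{lem-besov}
The following bounds hold with constants depending only on $s$ and $p$.
\begin{enumerate}[(a)]
\item If $\omega$ is a finite signed measure with zero integral, supported in a disc of radius $d$, then
$\|\K*\omega\|_{\dot B^s_{p,1}}\lesssim|\omega|(\R^2)\,d^\sigma$.
\item Let $v$ be the velocity of $N$ dipoles with strengths in $(0,\gamma]$ and sizes at most $d$. If their centers are at mutual distances at least $d(1+N^{1/(1-\sigma)})$, then
$\|v\|_{\dot B^s_{p,1}}\lesssim\gamma N^{1/p}d^\sigma$.
\item Let $v$ be the velocity of one dipole with strength $\gamma>0$ and size $|e|\le2^{-j}$. Then
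$[v]_j\gtrsim\gamma2^{j(1-\sigma)}|e|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{block} and the vanishing of the integral,
\begin{align}\label{one}
[\K*\omega]_j\lesssim|\omega|(\R^2)\,2^{-j\sigma}\min\{1,2^jd\}.
\end{align}
Since $0<\sigma<1$, summation gives (a).

For (b), put $\rho=dN^{1/(1-\sigma)}$. Points chosen on the segments joining the two vortices of each dipole, one point per dipole, are $\rho$-separated. If $x_1,\dots,x_N$ are $1$-separated, then $\sum_k\langle x-x_k\rangle^{-3}$ is $O(1)$ in $L^\infty$ and $O(N)$ in $L^1$, hence $O(N^{1/p})$ in $L^p$. Suppose $2^j\rho\ge1$. We apply this bound to the positive and the negative vortices separately, or after writing each difference in \eqref{block} as an integral of $\nabla\Phi$ along the segment. This gives
\[
[v]_j\lesssim\gamma N^{1/p}2^{-j\sigma}\min\{1,2^jd\}.
\]
By \eqref{one}, the blocks with $2^j\rho<1$ contribute at most $C\gamma Nd\rho^{\sigma-1}=C\gamma d^\sigma$ in total. This proves (b).

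For (c), it suffices by \eqref{block} to know that $\|\Phi(\cdot+h)-\Phi\|_{L^p}\gtrsim|h|$ for $|h|\le1$. This follows by compactness, because a nonzero Schwartz function has no period and no identically vanishing directional derivative.
\end{proof}

Vortices of strengths $\Gamma_a$ move according to
\begin{align}\label{pv}
\dot z_a=\sum_{b\ne a}\frac{i\Gamma_b}{\bar z_a-\bar z_b}.
\end{align}
This system conserves $\sum_{a<b}\Gamma_a\Gamma_b\log|z_a-z_b|$. It is invariant under translations of space and time, and under the similarities
\begin{align}\label{sim}
z_a(t)\longmapsto\xi\,z_a(t/|\xi|^2),\qquad\xi\in\mathbb C\setminus\{0\}.
\end{align}
It is also invariant under reversing time together with the signs of all strengths. We use the following localization theorem.

\begin{prop}[Marchioro--Pulvirenti \cite{MP}]\label{prop-MP}
Let $z_a(t)$, $0\le t\le T_1$, be a solution of \eqref{pv} without collisions and with nonzero strengths. Let $\chi\ge0$ be smooth, supported in the unit disc, and of integral one. Consider the Euler flow with initial vorticity
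\[
2\pi\sum_a\Gamma_a\,r^{-2}\chi\Big(\frac{x-z_a(0)}r\Big).
\]
For every $d>0$ and all sufficiently small $r$, the vorticity issued from the $a$-th term is supported within distance $d$ of $z_a(t)$ for $0\le t\le T_1$.
\end{prop}

\subsection{Dynamics of Dipoles}

For a system of dipoles with strengths $\gamma_k$, centers $c_k$ and separations $e_k$, equation \eqref{pv} becomes
\[
\dot c_k=V_k(e_k)+\sum_{l\ne k}G_{kl},\qquad
\dot e_k=\sum_{l\ne k}H_{kl},\qquad
V_k(e)=-\frac{i\gamma_k}{\bar e}.
\]
Here $G_{kl}$ is the average and $H_{kl}$ is the difference of the values at $z=c_k\pm e_k/2$ of the field of dipole $l$, which equals
\[
\frac{i\gamma_l\bar e_l}{(\bar z-\bar c_l)^2-\bar e_l^{\,2}/4}.
\]
We allow $\gamma_k=0$, in which case dipole $k$ is a pair of passive particles. If strengths and sizes are bounded and $|c_k-c_l|$ is large, then
\begin{align}\label{decay}
|G_{kl}|\lesssim|c_k-c_l|^{-2},\qquad|H_{kl}|\lesssim|c_k-c_l|^{-3}.
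\end{align}
Derivatives with respect to separations and strengths obey the same bounds. A derivative with respect to a center gains one more factor $|c_k-c_l|^{-1}$.

We introduce the \emph{interaction variables}
\[
X=(b_k,e_k)_k,\qquad b_k=c_k-tV_k(e_k).
\]
They are constant for a \emph{free} dipole, that is, one moving in the absence of the others. In general they satisfy
\begin{align}\label{int}
\dot b_k=\sum_{l\ne k}\big(G_{kl}-t\,DV_k(e_k)H_{kl}\big),\qquad\dot e_k=\sum_{l\ne k}H_{kl},
\end{align}
which we abbreviate as $\dot X=F(t,X,\gamma)$.

Let $I=\R$ or $I=[0,\infty)$. A \emph{scattering solution} on $I$ is a solution without collisions with the following property. At each infinite end of $I$, the variables $(b_k,e_k)$ have limits $(b_k^\pm,e_k^\pm)$ with $e_k^\pm\ne0$, and the velocities $V_k^\pm=V_k(e_k^\pm)$ are pairwise distinct. Translations and the maps \eqref{sim} preserve scattering solutions on $\R$. The map \eqref{sim} multiplies separations by $\xi$ and velocities by $1/\bar\xi$.

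\begin{lemma}\label{lem-tube}
Let $X$ be a scattering solution on $I$ with strengths $\gamma$. There are $r_0,C>0$ with the following property. If $t\in I$, $|X'-X(t)|\le r_0$ and $|\gamma'-\gamma|\le r_0$, then the vortices described by $(t,X',\gamma')$ are distinct, and
\begin{align}\label{tube}
|F(t,X',\gamma')|+|\nabla_{X,\gamma}F(t,X',\gamma')|\le C\langle t\rangle^{-2}.
\end{align}
Moreover, at each infinite end of $I$,
\begin{align}\label{asym}
e_k(t)=e_k^\pm+O(t^{-2}),\qquad c_k(t)=b_k^\pm+tV_k^\pm+O(|t|^{-1}).
\end{align}
\end{lemma}

\begin{proof}
Let $r_0$ be small and $|t|$ large. Since the limiting velocities are distinct, the centers $c_k'=b_k'+tV_k(e_k')$ are at mutual distances comparable to $|t|$. Their derivatives with respect to $X'$ and $\gamma'$ are $O(|t|)$. Thus \eqref{decay} and the bounds stated after it give \eqref{tube}. On bounded time intervals the assertions follow by compactness. Finally, $\dot e_k=O(|t|^{-3})$ and $\dot b_k=O(t^{-2})$, which gives \eqref{asym}.
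\end{proof}

The next lemma shows that distant dipoles hardly disturb a scattering solution, however long the time interval is.

\begin{lemma}[Superposition]\label{lem-super}
Fix a scattering solution $X$ on $I$, finitely many further strengths, and constants $\kappa>0$ and $\Lambda\ge1$. There are $C,T_0$ such that the following holds for $T\ge T_0$.

Let $J\subset I$ be an interval. Consider free dipoles with the given strengths and with sizes in $[\Lambda^{-1},\Lambda]$. Assume that, for $t\in J$, their centers are at distance at least $\kappa(T+|t|)$ from one another and from the centers of $X$. Let $X^{\rm ref}(t)$ collect the interaction variables of $X$ and of the free dipoles.

If a solution $\widetilde X$ of the joint system satisfies $|\widetilde X(t_0)-X^{\rm ref}(t_0)|\le\Lambda/T$ at some $t_0\in J$, then it exists on $J$ without collisions, and
\[
\sup_{t\in J}|\widetilde X(t)-X^{\rm ref}(t)|\le C/T .
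\]
If $J$ is unbounded above, then $\widetilde X(t)$ converges as $t\to\infty$.
\end{lemma}

\begin{proof}
We work on the maximal interval around $t_0$ on which $|\widetilde X-X^{\rm ref}|\le T^{-1/2}$. There each center is within $CT^{-1/2}\langle t\rangle$ of its reference position. For large $T$, each added dipole is therefore at distance at least $\kappa(T+|t|)/2$ from every other dipole. By \eqref{decay}, the terms of \eqref{int} that involve an added dipole are $O((T+|t|)^{-2})$. The remaining terms form the system solved by $X$. Hence \eqref{tube} gives
\[
\Big|\frac{d}{dt}(\widetilde X-X^{\rm ref})\Big|\le C\langle t\rangle^{-2}|\widetilde X-X^{\rm ref}|+C(T+|t|)^{-2}.
\]
Gronwall's inequality yields $|\widetilde X-X^{\rm ref}|\le C/T$, which improves the assumed bound for large $T$. No collision can occur in this region, so the solution and the estimate extend to all of $J$. The derivative of $\widetilde X$ is integrable, which gives the last assertion.
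\end{proof}

\subsection{Choice of the Sheared Pair}

The free dipole with strength $1$, center $t$ and separation $i$ moves along the real axis with speed $1$. The following lemma provides two particles that it pulls apart. The proof is given in Appendix \ref{app}.

\begin{lemma}\label{lem-pair}
For all $Q\ge2$ and $\eta>0$ there is a scattering solution $Y_0$ on $\R$, consisting of two dipoles of strengths $1$ and $0$, such that $c_0(t)=t$, $e_0(t)=i$, and
\[
Q|e_1^-|<|\operatorname{Re}e_1^+|\le|e_1^+|<\eta .
\]
\end{lemma}

Once $Q$ and $\eta$ are chosen, we fix such a solution and set
\begin{align}\label{ab}
\alpha=|e_1^-|,\qquad\beta=|e_1^+|,\qquad\ell=\log(\beta/\alpha).
\end{align}
Thus $Q\alpha<\beta<\eta$ and $\ell\ge\log2$.

\section{The Inviscid Case}\label{sec3}

\subsection{The Approximate Solution}

Our approximate solution of the Euler equations is an exact solution of \eqref{pv}. We first construct one encounter, then join many of them, and then estimate the norms.

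\subsubsection{One Encounter}

\begin{lemma}\label{lem-event}
There is $\delta_0>0$ such that, for $0<\gamma\le\delta_0$, there is a scattering solution $Y_\gamma$ on $\R$, consisting of two dipoles of strengths $1$ and $\gamma$, which satisfies
\begin{gather}
\frac\alpha2<\frac{|e_1^-|}{|e_0^-|}<2\alpha,\qquad
\frac\beta2<\frac{|e_1^+|}{|e_0^-|}<2\beta,\label{ev1}\\
\exp(-2\ell\gamma^2)\le\frac{|e_0^+|}{|e_0^-|}\le\exp(-\ell\gamma^2/2),\label{ev2}\\
\max\big\{|V_0^+-V_0^-|,\,|V_1^-|,\,|V_1^+|\big\}\le\tfrac14|V_0^-|.\label{ev3}
\end{gather}
Moreover, for $0<\delta\le\delta_0/2$, the angle
\[
\theta(\gamma)=\arg\big(1-V_1^+/V_0^-\big)\in(-\pi/2,\pi/2)
\]
takes infinitely many values as $\gamma$ ranges over $[\delta,2\delta]$. All these properties are invariant under translations and under \eqref{sim}.
\end{lemma}

\begin{proof}
Let $Y_\gamma$ have strengths $1$ and $\gamma$ and the same positions as $Y_0$ at $t=0$. We apply \eqref{tube} around $Y_0$. For small $\gamma,\gamma'\ge0$, Gronwall's inequality shows that $Y_\gamma$ exists on $\R$ without collisions, and that
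\[
\sup_{t\in\R}|Y_\gamma(t)-Y_{\gamma'}(t)|\le C|\gamma-\gamma'|
\]
in interaction variables. By \eqref{tube}, the limits at $\pm\infty$ exist, and they are Lipschitz in $\gamma$. At $\gamma=0$ we have $V_0^\pm=1$ and $V_1^\pm=0$. Hence, for small $\gamma$, $Y_\gamma$ is a scattering solution and satisfies \eqref{ev1} and \eqref{ev3}.

In the conserved quantity $\sum_{a<b}\Gamma_a\Gamma_b\log|z_a-z_b|$, the sum of the four terms coupling the two dipoles tends to zero as $t\to\pm\infty$. Therefore
\[
\log|e_0^+|+\gamma^2\log|e_1^+|=\log|e_0^-|+\gamma^2\log|e_1^-|.
\]
Since $\log(|e_1^+|/|e_1^-|)\to\ell$ as $\gamma\to0$, this gives \eqref{ev2}.

Finally, $V_1^+=-i\gamma e_1^+/|e_1^+|^2$ and $V_0^-=1+O(\gamma)$. Hence
\[
\theta(\gamma)=\gamma\beta^{-2}\operatorname{Re}e_1^+(Y_0)+O(\gamma^2).
\]
The leading coefficient is nonzero by Lemma \ref{lem-pair}. So $\theta(\delta)\ne\theta(2\delta)$ for small $\delta$, and the continuity of $\theta$ gives the claim.
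\end{proof}

\subsubsection{A Sequence of Encounters}

\begin{prop}\label{prop-chain}
Let $m\ge1$. For every sufficiently small $\delta>0$, the integer $N=\lceil m/(\ell\delta^2)\rceil$ satisfies
\begin{align}\label{N}
m\le N\ell\delta^2\le2m,
\end{align}
and the following holds. For every $\rho>0$ there is a scattering solution on $[0,\infty)$, consisting of a dipole $0$ of strength $1$ and dipoles $1,\dots,N$ of strengths in $[\delta,2\delta]$, such that for distinct $k,l\ge1$,
\begin{gather}
\tfrac12<|e_0(0)|<2,\qquad|e_k(0)|<2\alpha,\qquad|c_k(0)-c_l(0)|>\rho,\label{ch1}\\
\tfrac12\beta\exp(-18m)<|e_k^+|<2\beta,\label{ch2}
\end{gather}
and $|e_0^+|\le\exp(-m/3)$.
\end{prop}

\begin{proof}
Take $\delta\le\delta_0/2$ so small that \eqref{N} holds and
\begin{align}\label{slow}
4\delta\beta^{-1}\exp(18m)\le\tfrac14 .
\end{align}
For $n=0,\dots,N$ we construct a scattering solution on $[0,\infty)$ with $n$ weak dipoles which satisfies \eqref{ch1}, \eqref{ch2} and
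\begin{align}\label{ch3}
\exp(-9n\ell\delta^2)\le|e_0^+|\le\exp(-n\ell\delta^2/3).
\end{align}
By \eqref{N}, the case $n=N$ proves the proposition. For $n=0$ we take a free dipole of size $1$.

Suppose that $Z$ is such a solution for some $n<N$. Write $b_k$ and $V_k$ for its limits $b_k^+$ and $V_k^+$, and put $D=|e_0^+|$. Then $\exp(-18m)\le D\le1$ and $|V_0|=1/D\ge1$. By \eqref{ch2} and \eqref{slow},
\begin{align}\label{slow2}
|V_k|\le\tfrac14|V_0|,\qquad1\le k\le n.
\end{align}

\medskip\noindent\textbf{Step 1. Choice of the next encounter.}
By Lemma \ref{lem-event}, we can choose $\gamma\in[\delta,2\delta]$ such that $\theta(\gamma)\ne\arg(1-V_k/V_0)$ for $1\le k\le n$. We apply a similarity and a translation to $Y_\gamma$ and obtain a solution $Y$ whose strong dipole has incoming separation $e_0^+(Z)$ and incoming intercept $b_0^-(Y)=0$. Its incoming velocity is then $V_0$. Let $V_0'$ be its outgoing velocity, and let $W^\pm$ be the limiting velocities of the weak dipole of $Y$. By \eqref{ev3},
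\begin{align}\label{slow3}
|V_0'-V_0|\le\tfrac14|V_0|,\qquad|W^\pm|\le\tfrac14|V_0|.
\end{align}
The choice of $\gamma$ means that $V_0-W^+$ and $V_0-V_k$ are linearly independent over $\R$. Consequently,
\begin{align}\label{indep}
V_0-V_k\ \text{ and }\ W^+-V_k\ \text{ are linearly independent over }\R,\qquad1\le k\le n.
\end{align}

For large $T$, let $Y^T$ be $Y$ translated by $T$ in time and by $b_0+TV_0$ in space. Let $\widetilde Z$ be the solution with $n+2$ dipoles and the following data at $t=T/2$: dipoles $0,\dots,n$ are those of $Z(T/2)$, and dipole $n+1$ is the weak dipole of $Y^T(T/2)$. In the rest of the proof, constants may depend on $Z$ and $Y$ but not on $T$.

By \eqref{asym}, at $t=T/2$ each dipole of $Z$ is close to its outgoing free motion, and each dipole of $Y^T$ is close to its incoming free motion. The errors are $O(T^{-1})$ for the centers and $O(T^{-2})$ for the separations. The two free motions of the strong dipole coincide by construction. Errors of these sizes change the interaction variables by $O(T^{-1})$, whether the time origin is taken at $0$ or at $T$. This verifies the hypothesis at $t_0$ in both applications of Lemma \ref{lem-super} below.

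\medskip\noindent\textbf{Step 2. The interval $0\le t\le T/2$.}
We apply Lemma \ref{lem-super} to $Z$ and one free dipole, namely the incoming free motion of the weak dipole of $Y^T$. Its center is $TV_0+(t-T)W^-+O(1)$, while the centers of $Z$ are $tV_k+O(1)$. By \eqref{slow2} and \eqref{slow3},
\[
|(T-t)(V_0-W^-)|\ge\tfrac38T,\qquad
|TV_0+(t-T)W^--tV_k|\ge\tfrac34T\quad(1\le k\le n).
\]
So the separation hypothesis holds for large $T$, and $\widetilde Z$ exists on $[0,T/2]$. At $t=0$, dipoles $0,\dots,n$ are within $O(T^{-1})$ of $Z(0)$. The new dipole is at distance at least $T/4$ from them, and its size is $|e_1^-(Y)|+O(T^{-1})$. Since $|e_1^-(Y)|<2\alpha D\le2\alpha$ and the inequalities in \eqref{ch1} are strict, $\widetilde Z$ satisfies \eqref{ch1} for large $T$.

\medskip\noindent\textbf{Step 3. The interval $t\ge T/2$.}
We use the time $\tau=t-T\ge-T/2$ and move the spatial origin to $b_0+TV_0$. Note that $t\ge(T+|\tau|)/3$. We apply Lemma \ref{lem-super} to $Y$ and $n$ free dipoles, namely the outgoing free motions of dipoles $1,\dots,n$ of $Z$. Their centers are $tV_k-TV_0+O(1)$. Their mutual distances are $t|V_k-V_l|+O(1)$, and the $V_k$ are distinct. Up to $O(1)$, the distances from the $k$-th of them to the two dipoles of $Y$ are as follows:
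\begin{align*}
\text{strong dipole, }\tau\le0:&\qquad|t(V_0-V_k)|\ge\tfrac34t,\\
\text{strong dipole, }\tau\ge0:&\qquad|t(V_0-V_k)+\tau(V_0'-V_0)|\ge\tfrac12t,\\
\text{weak dipole, }\tau\le0:&\qquad|TV_0+\tau W^--tV_k|\ge\tfrac34T,\\
\text{weak dipole, }\tau\ge0:&\qquad|T(V_0-V_k)+\tau(W^+-V_k)|\gtrsim T+\tau .
\end{align*}
The first three bounds follow from \eqref{slow2} and \eqref{slow3}, and the last from \eqref{indep}.

Thus the lemma applies for large $T$. The solution $\widetilde Z$ exists for all $t\ge T/2$, and its interaction variables converge. Its limiting separations are
\[
e_0^+(Y)+O(T^{-1}),\qquad e_k^+(Z)+O(T^{-1})\quad(1\le k\le n),\qquad e_1^+(Y)+O(T^{-1}).
\]
The velocities $V_0',V_1,\dots,V_n,W^+$ are pairwise distinct by \eqref{slow2}--\eqref{indep}. Hence $\widetilde Z$ is a scattering solution on $[0,\infty)$ for large $T$.

By \eqref{ev1}, $\beta D/2<|e_1^+(Y)|<2\beta D$, so \eqref{ch2} holds for all $n+1$ weak dipoles. By \eqref{ev2},
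\[
D\exp(-8\ell\delta^2)\le|e_0^+(Y)|\le D\exp(-\ell\delta^2/2).
\]
This leaves room for the error $O(T^{-1})$ and gives \eqref{ch3} with $n+1$ in place of $n$. Fixing a large $T$ completes the induction.
\end{proof}

\subsubsection{Norm Inflation of the Approximate Solution}

\begin{prop}\label{prop-pv}
For every $A>0$ there are $j\in\mathbb Z$ and a system of dipoles with nonzero strengths, solving \eqref{pv} without collisions on an interval $[0,T_1]$, whose velocity $\bar u$ satisfies
\[
[\bar u(T_1)]_j>A\|\bar u(0)\|_{\dot B^s_{p,1}} .
\]
\end{prop}

\begin{proof}
We choose $Q,\eta,m$ first and $\delta$ afterwards. Let $v$ be the velocity of the solution in Proposition \ref{prop-chain}, with $\rho=2\alpha(1+N^{1/(1-\sigma)})$. Write $v=v_{\rm s}+v_{\rm w}$, where $v_{\rm s}$ is generated by dipole $0$. The constants in this proof depend only on $s$ and $p$. By \eqref{ch1} and Lemma \ref{lem-besov},
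\begin{align}\label{time0}
\|v_{\rm s}(0)\|_{\dot B^s_{p,1}}\le C,\qquad
[v_{\rm s}(0)]_{-1}\ge c,\qquad
\|v_{\rm w}(0)\|_{\dot B^s_{p,1}}\le C\delta N^{1/p}\alpha^\sigma .
\end{align}

\medskip\noindent\textbf{Step 1. The case $p<2$.}
Take $m=\eta=1$. By \eqref{N}, $\delta N^{1/p}\ge\ell^{-1/p}\delta^{1-2/p}$, which tends to infinity as $\delta\to0$. We choose $\delta$ so small that $\delta N^{1/p}\alpha^\sigma\ge1$. Then
\[
\|v(0)\|_{\dot B^s_{p,1}}\le C\delta N^{1/p}\alpha^\sigma .
\]
Choose $j$ with $2^{-j-1}<2\beta\le2^{-j}$. As $t\to\infty$, the separations converge and the mutual distances of the centers tend to infinity. Hence $[v(t)]_j^p$ converges to the sum of the corresponding quantities for the individual limiting dipoles. By \eqref{ch2} and Lemma \ref{lem-besov}(c), each weak dipole contributes at least $(c\delta\beta^\sigma)^p$. For large $T_1$ we obtain
\[
[v(T_1)]_j\ge c\delta N^{1/p}\beta^\sigma\ge cQ^\sigma\|v(0)\|_{\dot B^s_{p,1}} .
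\]
It remains to take $Q$ large and $\bar u=v$.

\medskip\noindent\textbf{Step 2. The case $p\ge2$.}
Take $Q=2$. By \eqref{N} and $\ell\ge\log2$, we have $\delta N^{1/p}\le\delta N^{1/2}\le2\sqrt m$. Since $\alpha<\beta<\eta$, \eqref{time0} gives
\[
[v(0)]_{-1}\ge c-C\sqrt m\,\eta^\sigma .
\]
For large $T_1$, the strong dipole has size at most $2\exp(-m/3)$. The weak dipoles have sizes less than $2\beta$ and are as far apart as Lemma \ref{lem-besov}(b) requires. Therefore
\[
\|v(T_1)\|_{\dot B^s_{p,1}}\le C\exp(-\sigma m/3)+C\sqrt m\,\eta^\sigma .
\]
We choose $m$ large and then $\eta$ small, so that $[v(0)]_{-1}>A\|v(T_1)\|_{\dot B^s_{p,1}}$. The reversed solution $\bar u(t)=-v(T_1-t)$ has the required property with $j=-1$.
\end{proof}

\subsection{Stability of the Approximation}

We now replace the point vortices by a smooth flow with compactly supported initial velocity.

\begin{prop}\label{prop-smooth}
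For every $A>0$ there are $T_1>0$, $j\in\mathbb Z$ and a solution $U$ of the Euler equations, belonging to $C([0,T_1];H^n)$ for every $n$, such that $U(0)\in C_c^\infty(\R^2)$ and
\begin{align}\label{ratio}
[U(T_1)]_j>A\|U(0)\|_{\dot B^s_{p,1}}>0 .
\end{align}
\end{prop}

\begin{proof}
Let $\bar u$, $T_1$ and $j$ be given by Proposition \ref{prop-pv}.

\medskip\noindent\textbf{Step 1. Smoothing the vortices.}
Let $v^r$ be the Euler flow in Proposition \ref{prop-MP}. Its initial velocity is the convolution of $\bar u(0)$ with a probability density, so
\[
\|v^r(0)\|_{\dot B^s_{p,1}}\le\|\bar u(0)\|_{\dot B^s_{p,1}} .
\]
Each component of the vorticity keeps its sign and its integral, and at time $T_1$ its support shrinks to $z_a(T_1)$ as $r\to0$. By \eqref{block} and the continuity of translations of $\Phi$ in $L^p$, we have $[v^r(T_1)]_j\to[\bar u(T_1)]_j$. We fix a small $r$, so that $v=v^r$ satisfies
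\begin{align}\label{ratio-v}
[v(T_1)]_j>A\|v(0)\|_{\dot B^s_{p,1}} .
\end{align}
The vorticity of $v$ is smooth and compactly supported, with zero integral. Hence $v\in C([0,T_1];H^n)$ for every $n$ \cite{MB}.

\medskip\noindent\textbf{Step 2. Cutting off the velocity.}
Write $v(0)=\nabla^\perp\psi$, where $\psi$ is the logarithmic potential of the initial vorticity. For large $|x|$, the function $\psi$ is harmonic and $|\nabla^n\psi(x)|\le C_n|x|^{-1-n}$. Let $\chi_0$ be smooth, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Let $U_R$ be the Euler flow with
\[
U_R(0)=\nabla^\perp\big(\chi_0(\cdot/R)\,\psi\big)\in C_c^\infty(\R^2).
\]
Then $\|U_R(0)-v(0)\|_{L^2}\le CR^{-1}$. The curl of this difference has zero integral, is supported in $R\le|x|\le2R$, and is $O(R^{-3})$. By Lemma \ref{lem-besov}(a),
\[
\|U_R(0)-v(0)\|_{\dot B^s_{p,1}}\le CR^{\sigma-1}\longrightarrow0 .
\]
The energy estimate for the difference of two Euler flows gives
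\[
\|U_R(T_1)-v(T_1)\|_{L^2}\le CR^{-1}\exp\int_0^{T_1}\|\nabla v(t)\|_{L^\infty}\,dt\longrightarrow0 .
\]
By \eqref{ratio-v} and the lower semicontinuity of $[\,\cdot\,]_j$, the flow $U=U_R$ satisfies the first inequality in \eqref{ratio} for large $R$. In particular $U(T_1)\ne0$, so $U(0)\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-E}}\label{sec-E}

\begin{proof}[Proof of Theorem \ref{thm-E}]
Let $U$, $T_1$ and $j$ be given by Proposition \ref{prop-smooth} with $A=2\varepsilon^{-2}$. For a large integer $n$, set
\begin{align}\label{param}
a=\frac{\varepsilon}{2\|U(0)\|_{\dot B^s_{p,1}}},\qquad
\lambda=2^n,\qquad
\nu=a^{-1}\lambda^{-\sigma},\qquad
t^*=\nu\lambda^{-2}T_1 .
\end{align}
Since $\sigma>0$, both $\nu$ and $t^*$ tend to zero as $n\to\infty$. The field
\[
u(t,x)=\nu^{-1}\lambda\,U(\nu^{-1}\lambda^2t,\lambda x)
\]
solves the Euler equations, and $u_0=u(0)\in C_c^\infty(\R^2)$. By \eqref{scale} and \eqref{ratio},
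\[
\|u_0\|_{\dot B^s_{p,1}}=\frac\varepsilon2,\qquad
[u(t^*)]_{j+n}=a[U(T_1)]_j>\frac1\varepsilon .
\]
This proves the homogeneous statement.

For large $n$, the block of index $j+n$ also appears in the nonhomogeneous norm, so the lower bound is unchanged. If $s\le0$, then $\|u_0\|_{B^s_{p,1}}\le C\|u_0\|_{\dot B^s_{p,1}}$. If $s>0$, we must add $C\|u_0\|_{L^p}$ to the right-hand side, and $\|u_0\|_{L^p}=a\lambda^{-s}\|U(0)\|_{L^p}\to0$. In both cases $\|u_0\|_{B^s_{p,1}}\le C\varepsilon$ for large $n$, with $C$ independent of $\varepsilon$. As $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\section{The Viscous Case}\label{sec4}

We keep the Euler flow $U$ and the parameters \eqref{param}. In the variables of $U$, the viscosity is $\nu$, and the datum $u_*$ becomes a perturbation of size $O(\nu)$ in $L^2$.

\subsection{Stability of the Approximation}

\begin{lemma}\label{lem-visc}
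Let $\nu>0$ and $g\in L^2_{\rm div}$. Let $U^\nu$ be the finite-energy solution of the Navier--Stokes equations with viscosity $\nu$ and datum $U(0)+g$. Then
\[
\sup_{0\le t\le T_1}\|U^\nu(t)-U(t)\|_{L^2}^2\le C\big(\|g\|_{L^2}^2+\nu\big),
\]
where $C$ depends only on $U$ and $T_1$.
\end{lemma}

\begin{proof}
The difference $E=U^\nu-U$ belongs to $C([0,T_1];L^2)\cap L^2(0,T_1;H^1)$, and $\partial_tE\in L^2(0,T_1;H^{-1})$. We may therefore test its equation with $E$. This gives
\begin{align*}
\frac12\frac d{dt}\|E\|_{L^2}^2+\nu\|\nabla E\|_{L^2}^2
&=-\int(E\cdot\nabla U)\cdot E\,dx-\nu\int\nabla U:\nabla E\,dx\\
&\le\|\nabla U\|_{L^\infty}\|E\|_{L^2}^2+\nu\|\nabla E\|_{L^2}^2+\frac\nu4\|\nabla U\|_{L^2}^2 .
\end{align*}
Since $E(0)=g$, Gronwall's inequality proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm-NS}}

\begin{proof}[Proof of Theorem \ref{thm-NS}]
Set $w(x)=\nu^{-1}\lambda\,U(0,\lambda x)$. This is the datum of Subsection \ref{sec-E}. Hence $\|w\|_{\dot B^s_{p,1}}=\varepsilon/2$, and $\|w\|_{B^s_{p,1}}\le C\varepsilon$ for large $n$. Define $U^\nu$ and $U_*^\nu$ by
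\begin{align*}
S(t)(u_*+w)(x)&=\nu^{-1}\lambda\,U^\nu(\nu^{-1}\lambda^2t,\lambda x),\\
S(t)u_*(x)&=\nu^{-1}\lambda\,U_*^\nu(\nu^{-1}\lambda^2t,\lambda x).
\end{align*}
Both solve the Navier--Stokes equations with viscosity $\nu$. Their data are $U(0)+g$ and $g$ respectively, where
\[
g(x)=\nu\lambda^{-1}u_*(x/\lambda),\qquad\|g\|_{L^2}=\nu\|u_*\|_{L^2}.
\]
Let $n\to\infty$, so that $\nu\to0$. Lemma \ref{lem-visc} and the energy inequality for $U_*^\nu$ show that
\[
U^\nu(T_1)-U_*^\nu(T_1)\longrightarrow U(T_1)\qquad\text{in }L^2 .
\]
By \eqref{scale}, \eqref{ratio} and the lower semicontinuity of $[\,\cdot\,]_j$, for large $n$ we have
\[
\big[S(t^*)(u_*+w)-S(t^*)u_*\big]_{j+n}
=a\big[U^\nu(T_1)-U_*^\nu(T_1)\big]_j>\frac1\varepsilon .
\]
For large $n$ we also have $t^*<\varepsilon$ and $j+n\ge1$. This proves both the homogeneous and the nonhomogeneous statements.
\end{proof}

\appendix
\section{The Drift of a Dipole}\label{app}

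\begin{proof}[Proof of Lemma \ref{lem-pair}]
Let $z(t)$ be a particle moving in the field of the dipole $c_0=t$, $e_0=i$, and write $\zeta=z-t=x+iy$. Then
\[
\dot x=\partial_y\varphi-1,\qquad\dot y=-\partial_x\varphi,\qquad
\varphi=\log\frac{|\zeta+i/2|}{|\zeta-i/2|}.
\]
The quantity $h=y-\varphi$ is conserved. We have $\varphi>0$ for $y>0$, and
\begin{align}\label{grad}
|\nabla\varphi|=\frac1{|\zeta^2+1/4|}\le\frac1{x^2}.
\end{align}
In particular, $y\mapsto y-\varphi(2,y)$ is an increasing homeomorphism of $[0,\infty)$. For $h>0$, let $\zeta_h(t)$ be the trajectory on the level $h$ which starts from the half-line $x=2$, $y>0$.

\medskip\noindent\textbf{Step 1. Every such particle is passed by the dipole.}
Since $\varphi\le\log3$ for $y\ge1$, the trajectory satisfies $h\le y\le h+2$. Thus $\varphi$ is bounded along it. It stays away from the vortices and exists for all time. Put
\[
k=\tanh\varphi=\frac{y}{x^2+y^2+1/4}.
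\]
Then $\partial_yk=k/y-2k^2$. Using $k/(1+k^2)=\frac12\tanh2\varphi\le\varphi$, we find
\[
\dot x=\frac{k/y-2k^2}{1-k^2}-1
=-\frac{1+k^2}{1-k^2}\cdot\frac1y\Big(y-\frac k{1+k^2}\Big)
\le-\frac hy\le-\frac h{h+2}.
\]
Hence $x\to\mp\infty$ at least linearly as $t\to\pm\infty$, and $y\to h$. By \eqref{grad}, $\dot z=O(t^{-2})$. So $z(t)$ has limits $z^\pm$, both with imaginary part $h$, and
\[
z^+-z^-=\Dr(h):=\int_\R\partial_y\varphi(\zeta_h(t))\,dt .
\]
The bounds above are locally uniform in $h$, so $\Dr$ is continuous on $(0,\infty)$. Replacing $\zeta_h(t)$ by a time translate shifts $z^\pm$ by an arbitrary real number. We thus obtain, for every $h>0$, a particle $z_h(t)$ which travels from $ih$ to $ih+\Dr(h)$.

\medskip\noindent\textbf{Step 2. The drift is unbounded.}
Let $\tau(h)$ be the time that $\zeta_h$ needs to go from $x=2$ to $x=-2$. This part of the trajectory contributes $\int(\dot x+1)\,dt=\tau(h)-4$ to $\Dr(h)$. For $|x|\ge2$, \eqref{grad} gives $\dot x\le-3/4$, so the remaining part contributes at most $4/3$ in absolute value.

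As $h\to0$, the starting point tends to $(2,0)$. On the real axis,
\[
\dot x=\frac1{x^2+1/4}-1,
\]
so the trajectory from $(2,0)$ stays in $\sqrt3/2<x\le2$ for all positive times. By continuous dependence on the starting point, $\tau(h)\to\infty$. Therefore $\Dr(h)\to\infty$ as $h\to0$.

\medskip\noindent\textbf{Step 3. Choice of two particles.}
By Step 2, there is $h_0\in(0,1)$ with $\Dr(h_0)-\Dr(1)>Q$. Divide $[h_0,1]$ into $n$ equal intervals. On at least one of them, say $[h,h']$,
\[
|\Dr(h')-\Dr(h)|>Q(h'-h).
\]
Since $\Dr$ is uniformly continuous on $[h_0,1]$, we also have $|\Dr(h')-\Dr(h)|+(h'-h)<\eta$ when $n$ is large.

Let dipole $1$, of strength zero, consist of the particles $z_{h'}$ and $z_h$, so that $e_1=z_{h'}-z_h$. They lie on different level sets and never meet. Moreover, $b_1=c_1$ converges as $t\to\pm\infty$, $V_1^\pm=0\ne1=V_0^\pm$, and
\[
e_1^-=i(h'-h),\qquad e_1^+=i(h'-h)+\Dr(h')-\Dr(h).
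\]
This is the required scattering solution.
\end{proof}

\end{document}
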